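\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[headings]{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\RDC}{\mathbf{RDC}}
\newcommand{\FAN}{\mathbf{FAN}}
\newcommand{\WFAN}{\mathbf{WFAN}}
\newcommand{\cD}{\mathrm{D}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Fr}{\mathbb{P}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\ent}{\Vdash}
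\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pl}{\operatorname{pl}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\IsBar}{\mathrm{Bar}}
\newcommand{\Big@}{}
\newcommand{\Lg}{\mathrm{Large}}

\title[Independence of fan theorems and weak fan theorems]
{Independence of fan theorems and weak fan theorems via Kripke forcing over oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine all implications among the fan theorems and the weak
(measure-theoretic) fan theorems for decidable bars, $\cc$-bars, $\Pi^0_1$-bars and arbitrary bars.
First, we construct realizability models of intuitionistic set theory with relativized dependent choice,
in which implication is interpreted by Kripke forcing over worlds with different oracles.
Next, we show that these models lift a separation of compactness principles by a Turing ideal
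to each of the four classes of bars.
As an application, we prove the conjecture of Lubarsky and Rathjen that
the fan theorems and the weak fan theorems are completely independent.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The fan theorem and the complexity of bars}
Brouwer's fan theorem states that every bar of the binary tree is uniform.
In constructive mathematics, its strength depends on how the bar is defined.
Four classes are standard: decidable bars, $\cc$-bars \cite{Berger06}, $\Pi^0_1$-bars \cite{DienerLoeb09}, and arbitrary bars.
They give principles $\FAN_\cD$, $\FAN_\cc$, $\FAN_\Pi$ and $\FAN_\full$ of increasing strength.
Berger \cite{Berger10} separated the first two over a weak base theory.
Lubarsky and Diener \cite{LubarskyDiener14} separated all four over intuitionistic set theory $\IZF$ by Kripke models.
Lubarsky \cite{Lubarsky19} later reproved one of these separations by mixing realizability,
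Heyting-valued models and Kripke models.

\subsection{The weak fan theorem}
One can also weaken the conclusion, and ask only that the bar contain a large proportion of some level of the tree.
For decidable bars, this is a contrapositive form of the weak weak K\"onig's lemma of Yu and Simpson \cite{YuSimpson90};
see Nemoto \cite{Nemoto10} for its constructive study.
The two weakenings can be combined, which gives the following implications:
\[
\begin{array}{ccccccc}
\FAN_\full & \Rightarrow & \FAN_\Pi & \Rightarrow & \FAN_\cc & \Rightarrow & \FAN_\cD\\
\Downarrow && \Downarrow && \Downarrow && \Downarrow\\
\WFAN_\full & \Rightarrow & \WFAN_\Pi & \Rightarrow & \WFAN_\cc & \Rightarrow & \WFAN_\cD.
\end{array}
\tag{$*$}
\]
Lubarsky and Rathjen \cite{LubarskyRathjen13} obtained separations for decidable bars
by realizability relative to a countable Turing ideal.
They pointed out that it was unclear how to realize that a non-decidable set is a bar.
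They then conjectured that the two rows are completely independent, in the following sense.
\begin{enumerate}
\item $\WFAN_\full$ does not imply $\FAN_\cD$; together with $\FAN_\cD$ it does not imply $\FAN_\cc$; and so on.
\item $\FAN_\cD$ does not imply $\WFAN_\cc$; $\FAN_\cc$ does not imply $\WFAN_\full$; and likewise for other variants.
\end{enumerate}
To our knowledge, this conjecture has remained open.

\subsection{Kripke forcing over oracles}
The combination of forcing with realizability relative to oracles goes back to de Jongh and Goodman
(see \cite{Goodman78} and \cite[Section~4.6.2]{vOostenbook}).
Nakata \cite{Nakata26} recently recast it as Kripke forcing over a poset $\Fr$ of local operators,
each of which serves as a generalized oracle.
In his $\Fr$-realizability, a realizer of an implication must work at every later world $k$,
and it receives a realizer of $k\in\Fr$ as an input.
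He used a weak oracle below a strong one to separate semi-classical axioms of arithmetic.

We use this idea with frames in which the additional input is the \emph{name of the world}.
A realizer may then run different algorithms at different worlds, and this is how we realize non-decidable bars.
At the root, the realizer follows a path until it leaves a tree that has no paths there.
At a later world, where all paths exist, it answers at once.
The algorithm for the later world is still data at the root, so the root can simulate it and compute a bound.
Whether this bound is correct at the root depends on the complexity of the bar.

\subsection{Contributions}
Our main purpose is to prove the conjecture over $\IZF$ with relativized dependent choice $\RDC$.

First, in Section~\ref{sec:model}, we attach a model of $\IZF+\RDC$ to each \emph{oracle frame}
(Theorems~\ref{thm:IZF} and~\ref{thm:RDC}).
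An oracle frame has two worlds equipped with Turing ideals,
and a topological space of further worlds at which realizers are discarded.

Next, in Section~\ref{sec:bars}, we show that the two directions of $(*)$ can be controlled separately.
The Turing ideals control how much of the tree a bar must cover (Proposition~\ref{prop:size}).
The space controls which classes of bars are uniform (Proposition~\ref{prop:class}).

Finally, in Section~\ref{sec:separation}, we prove a transfer theorem for arbitrary notions of
``a large part of the tree'' (Theorem~\ref{thm:transfer}).
The conjecture is a special case (Theorem~\ref{thm:main}).
It follows that no conjunction of principles in $(*)$ implies another principle in $(*)$,
unless one of the conjuncts already does so along the arrows (Corollary~\ref{cor:all}).

\subsection{Organization}
Section~\ref{sec:prelim} fixes the principles and the facts on oracles that we use.
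Section~\ref{sec:model} defines the models and proves soundness.
Section~\ref{sec:bars} computes the interpretation of bars.
Section~\ref{sec:separation} gives four frames and the separation results,
and Section~\ref{sec:conclusion} notes what is left open.

\section{Preliminaries}\label{sec:prelim}

Our metatheory is $\mathbf{ZFC}$.
The axioms of $\IZF$ are extensionality, pairing, union, power set, infinity,
and the schemes of separation, collection and set induction.
The scheme $\RDC$ states that
\[
\forall x\,\bigl(\varphi(x)\to\exists y\,(\varphi(y)\land\psi(x,y))\bigr)\land\varphi(x_0)
\]
implies the existence of a function $f$ on $\omega$ with $f(0)=x_0$ and $\psi(f(n),f(n+1))$ for all $n$.

\subsection{Fan theorems}
We write $2^*$ for the set of finite binary strings, $2^n$ for the set of those of length $n$,
and $\sqsubseteq$ for the initial segment relation.
For a finite $F\subseteq 2^*$, let $[F]$ be the clopen set of all $\alpha\in2^\N$ that extend a member of $F$.
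The uniform measure on $2^\N$ is denoted by $\mu$.

\begin{definition}
For $B\subseteq2^*$, the formula $\Mon(B)$ says that $B$ is closed under extension,
and $\IsBar(B)$ says that every $\alpha\in2^\N$ has an initial segment in $B$.
A set $X$ is \emph{decidable}, written $\Dec(X)$, if $\forall i\,(i\in X\lor i\notin X)$.
We say that $B$ is of class
\begin{itemize}
\item $\cD$, if $B$ is decidable;
\item $\cc$, if $B=\{s\mid\forall u\in2^*\,(su\in X)\}$ for a decidable $X\subseteq2^*$;
\item $\Pi$, if $B=\{s\mid\forall i\in\N\,((s,i)\in X)\}$ for a decidable $X\subseteq2^*\times\N$;
\item $\full$, in any case.
\end{itemize}
We add an empty class $0$ and order the classes as $0<\cD<\cc<\Pi<\full$.
The successor of $\Gamma$ in this order is denoted by $\Gamma^+$.
\end{definition}

\begin{definition}
A \emph{size condition} is a primitive recursive set $\Lc$ of pairs $(k,F)$,
with $k\in\N$ and $F\subseteq2^*$ finite, such that
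\begin{itemize}
\item $(k,F)\in\Lc$ whenever $[F]=2^\N$;
\item if $(k,F)\in\Lc$ and $[F]\subseteq[F']$, then $(k,F')\in\Lc$.
\end{itemize}
Let $\Lg^\Lc_k(B)$ say that there is a finite $F\subseteq B$ with $(k,F)\in\Lc$.
The principle $\FAN^\Lc_\Gamma$ states that every $B$ of class $\Gamma$ satisfies
\[\Mon(B)\land\IsBar(B)\to\forall k\,\Lg^\Lc_k(B).\]
\end{definition}

\begin{example}
We use the following three size conditions:
\[
\mathcal U:\ [F]=2^\N,\qquad
\mathcal W:\ \mu[F]\geq1-2^{-k},\qquad
\mathcal H:\ \mu[F]\geq\tfrac12 .
\]
We put $\FAN_\Gamma=\FAN^{\mathcal U}_\Gamma$ and $\WFAN_\Gamma=\FAN^{\mathcal W}_\Gamma$.
Since $B$ is closed under extension, $F$ can always be taken inside one level $2^n$.
Thus these are the usual principles.
As usual, it is no restriction to assume $\Mon(B)$:
sets of class $\cc$ satisfy it, it is part of the standard definition of a $\Pi^0_1$-bar,
and a decidable or arbitrary bar can be replaced by its closure under extension.

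The weak fan theorem is also stated with ``at least half of some level'', that is, as $\FAN^{\mathcal H}_\Gamma$.
This form follows from $\WFAN_\Gamma$.
We validate the stronger form and refute the weaker one, so our results hold under either reading.
\end{example}

\subsection{Oracles}
A \emph{Turing ideal} is a nonempty subset of $\N^\N$ closed under joins and Turing reducibility.
Finite objects are identified with constant functions, and $\langle-,-\rangle$ is a computable pairing on $\N^\N$.
A \emph{tree} is a subset of $2^*$ closed under initial segments.
For a tree $K$, let $K^\infty$ be the set of strings with infinitely many extensions in $K$.

\begin{definition}
A Turing ideal $\A$ \emph{satisfies} a size condition $\Lc$ if the following holds.
For every tree $K\in\A$ with no path in $\A$ and every $k$,
there is an $F$ disjoint from $K$ with $(k,F)\in\Lc$.
\end{definition}

\begin{lemma}\label{lem:ideals}
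\begin{enumerate}
\item If $\A$ does not satisfy $\Lc$, then there are a tree $K\in\A$ with no path in $\A$ and a number $k$
such that every $F$ with $(k,F)\in\Lc$ meets $K^\infty$.
\item $\N^\N$ satisfies every size condition.
\item The ideal of computable functions does not satisfy $\mathcal H$.
\item Some Turing ideal satisfies $\mathcal W$ but not $\mathcal U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $K$ and $k$ witness the failure.
Suppose that $F$ is disjoint from $K^\infty$.
For large $n$, the set $F'$ of extensions of length $n$ of members of $F$ is disjoint from $K$, and $[F']=[F]$.
Hence $(k,F)\notin\Lc$.
The claim (2) is K\"onig's lemma.

For (3), we recall the standard construction.
Omit $s$ from $K$ if, for some $e$ with $e+3\leq|s|$,
the $e$-th program computes the first $e+3$ bits of $s$ within $|s|$ steps.
Then $K$ is a computable tree with no computable path.
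Its paths have measure at least $3/4$, so $\mu[F]\leq1/4$ for every $F$ disjoint from $K$.

The claim (4) is the theorem of Yu and Simpson \cite{YuSimpson90}
that some $\omega$-model of $\mathsf{WWKL}_0$ is not a model of $\mathsf{WKL}_0$.
\end{proof}

Let $a\cdot b$ be Kleene's partial continuous application on $\N^\N$ (see \cite{vOostenbook}).
For $e=\langle e_0,e_1\rangle$ and $m\in\{0,1\}$, we put $e\cdot_m a=e_m\cdot a$.
Thus $e$ is a program that is told at which world $m$ it runs.
The $s$-$m$-$n$ theorem and the recursion theorem give the following.
\begin{itemize}
\item[(S)] For partial computable functionals $\Phi_0,\Phi_1$, there is a total computable $\Lambda$ such that
$\Lambda(a)\cdot_m b=\Phi_m(a,b)$ whenever the right side is defined.
\item[(R)] There is a total computable $G$ such that
$G(e)\cdot_m b=e\cdot_m G(e)$ whenever the right side is defined.
\end{itemize}

\section{Realizability over an oracle frame}\label{sec:model}

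\subsection{Oracle frames}

\begin{definition}
An \emph{oracle frame} is a tuple $\Fr=(\A_0,\A_1,Y,\F)$, where
\begin{itemize}
\item $\A_0\subseteq\A_1$ are Turing ideals;
\item $Y$ is a countable space, possibly empty, with a base of clopen sets;
\item $\F$ is a filter in the lattice of open subsets of $Y$, and every member of $\F$ is clopen.
\end{itemize}
If $Y=\emptyset$, then $\F=\{\emptyset\}$.
\end{definition}

World $0$ is the root.
It sees world $1$, and it sees $\F$-almost all points of $Y$.
World $1$ sees only itself.

\begin{definition}\label{def:values}
A \emph{truth value} is a triple $p=(p_0,p_1,p_Y)$ such that
$p_m\subseteq\A_m$, $p_0\subseteq p_1$, $p_Y\subseteq Y$ is open, and $p_Y\in\F$ if $p_0\neq\emptyset$.
The elements of $p_m$ are the \emph{realizers at $m$}.
We say that $p$ is \emph{valid} if $p_0\neq\emptyset$.
Let $\Sigma$ be the set of truth values.
We put $\bot=(\emptyset,\emptyset,\emptyset)$ and $\top=(\A_0,\A_1,Y)$, and define
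\[
\begin{aligned}
(p\land q)_\ell&=\{\langle a,b\rangle\mid a\in p_\ell,\ b\in q_\ell\},
& (p\land q)_Y&=p_Y\cap q_Y,\\
(p\lor q)_\ell&=\{\langle0,a\rangle\mid a\in p_\ell\}\cup\{\langle1,b\rangle\mid b\in q_\ell\},
& (p\lor q)_Y&=p_Y\cup q_Y,\\
(p\to q)_\ell&=\{e\in\A_\ell\mid\forall m\geq\ell\ \forall a\in p_m\ (e\cdot_m a\in q_m)\},
& (p\to q)_Y&=\Int((Y\setminus p_Y)\cup q_Y),\\
\textstyle(\bigwedge_ip^i)_\ell&=\textstyle\A_\ell\cap\bigcap_ip^i_\ell,
& \textstyle(\bigwedge_ip^i)_Y&=\textstyle\Int\bigcap_ip^i_Y,\\
\textstyle(\bigvee_ip^i)_\ell&=\textstyle\bigcup_ip^i_\ell,
& \textstyle(\bigvee_ip^i)_Y&=\textstyle\bigcup_ip^i_Y .
\end{aligned}
\]
Here and below, \emph{the $0$-component is taken to be empty whenever the $Y$-component is not in $\F$}.
We also use the truth values
\[
N(n)=(\{n\},\{n\},Y),\qquad
\pl(\theta,V)=\begin{cases}(\A_0,\A_1,V)&\text{if $\theta$ is true},\\(\emptyset,\emptyset,V)&\text{otherwise},\end{cases}
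\]
where $n$ is a finite object, $\theta$ is a statement of the metatheory, and $V\subseteq Y$ is open.
\end{definition}

\begin{remark}
The clause for implication is that of $\Fr$-realizability \cite{Nakata26}, with $m$ as the realizer of membership in the frame.
Since that translation is first-order and we need set theory, we verify soundness directly.
The passage from $\A_0$ to $\A_1$ is close to nested realizability \cite{BirkedalvOosten02},
and the space $Y$ is attached by Artin gluing along $\F$.
\end{remark}

\subsection{Soundness for intuitionistic logic}
Let $p^i$ and $q^i$ be truth values indexed by a class.
We write $p^i\ent q^i$ if $p^i_Y\subseteq q^i_Y$ for all $i$,
and there are partial computable functionals $\Phi_0,\Phi_1$, \emph{independent of $i$},
such that $\Phi_m$ maps $p^i_m$ into $q^i_m$ for all $i$ and $m$.
Two families are \emph{equivalent} if $\ent$ holds in both directions.
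Clearly, $\ent$ preserves validity.

\begin{lemma}\label{lem:logic}
The relation $\ent$ satisfies the rules of intuitionistic predicate logic,
with $\bigwedge$ and $\bigvee$ as quantifiers.
For $\bigwedge$, we require that the range be nonempty or that the body be an implication.
\end{lemma}
\begin{proof}
On $Y$-components, this is the usual topological semantics.
The rules for $\bot$, $\top$, $\land$, $\lor$ and $\bigvee$ are checked at each world separately.

Suppose that $\Phi_0,\Phi_1$ witness $p\land q\ent r$.
By (S), take $\Lambda$ with $\Lambda(a)\cdot_mb=\Phi_m(\langle a,b\rangle)$.
Let $a\in p_\ell$.
Then $\Lambda(a)\in\A_\ell$, and $a\in p_m$ for all $m\geq\ell$.
If $\ell=0$, then $p_Y\in\F$ and $p_Y\subseteq(q\to r)_Y$.
Hence $\Lambda(a)\in(q\to r)_\ell$, which shows $p\ent q\to r$.
Conversely, if $\Psi_0,\Psi_1$ witness $p\ent q\to r$, then $\langle a,b\rangle\mapsto\Psi_m(a)\cdot_mb$ witnesses $p\land q\ent r$.

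If $p\ent q^j$, the same functionals witness $p\ent\bigwedge_jq^j$, because $p_Y\subseteq\Int\bigcap_jq^j_Y$.
When the range may be empty and $q^j$ is an implication, we use the total functional $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:induction}
For every set-like well-founded relation $\prec$ on a nonempty class, uniformly in the family $p$,
\[
\bigwedge_i\Bigl(\bigwedge_{j\prec i}(\top\to p^j)\to p^i\Bigr)\ent\bigwedge_ip^i .
\]
\end{lemma}
\begin{proof}
Let $h$ be the left side.
By induction on $i$, we have $h_Y\subseteq p^i_Y$.
Let $e\in h_\ell$, and put $g=G(e)$ with $G$ as in (R).
We show by induction on $i$ that $e\cdot_mg\in p^i_m$ for all $m\geq\ell$.
By the induction hypothesis and (R), $g$ realizes $\bigwedge_{j\prec i}(\top\to p^j)$ at every $m\geq\ell$.
For $m=0$, note that the $Y$-component of this meet includes $h_Y\in\F$.
Applying $e$ gives the claim.
Hence $\Phi_\ell(e)=e\cdot_\ell G(e)$ is as required.
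\end{proof}

\subsection{Set theory}
We follow the Heyting-valued and realizability models of \cite{Grayson79,McCarty86}.
A \emph{name} is, recursively, a function from a set of names to $\Sigma$.
We define
\[
\begin{aligned}
\val{x\in y}&=\bigvee_{v\in\dom y}(y(v)\land\val{x=v}),\\
\val{x=y}&=\bigwedge_{u\in\dom x}(x(u)\to\val{u\in y})\land\bigwedge_{v\in\dom y}(y(v)\to\val{v\in x}).
\end{aligned}
\]
Connectives are interpreted by Definition~\ref{def:values}, and quantifiers by $\bigwedge$ and $\bigvee$ over all names.
A sentence $\varphi$ is \emph{valid over $\Fr$} if $\val\varphi$ is valid.

\begin{theorem}[Soundness for $\IZF$]\label{thm:IZF}
The sentences valid over $\Fr$ include the axioms of $\IZF$ and are closed under intuitionistic deduction.
Formulas of second-order arithmetic are interpreted, up to equivalence, as follows:
\begin{itemize}
\item $\forall n$ and $\exists n$ are $\bigwedge_n(N(n)\to-)$ and $\bigvee_n(N(n)\land-)$;
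\item a primitive recursive relation has the value $\top$ or $\bot$ according to its truth;
\item set variables range over the functions $X\colon\N\to\Sigma$, and $n\in X$ has the value $X(n)$.
\end{itemize}
\end{theorem}
\begin{proof}
We use Lemma~\ref{lem:logic} freely, and Lemma~\ref{lem:induction} for the relation $u\in\dom x$.

Symmetry of equality is immediate.
Reflexivity follows from Lemma~\ref{lem:induction} with $p^x=\val{x=x}$.
For transitivity, take $p^x=\bigwedge_{y,z}\val{x=y\land y=z\to x=z}$.
Assume $x=y$ and $y=z$.
From $x(u)$ we get $v\in\dom y$ and $w\in\dom z$ with $z(w)$, $u=v$ and $v=w$, and then $p^u$ gives $u=w$.
From $z(w)$ we get $v$ and $u$ in the reverse order, and again $p^u$ applies.
Substitutivity for $\in$, and then for all formulas, follows.
Consequently $\val{\forall y\in x\,\varphi(y)}$ is equivalent to
$\bigwedge_{u\in\dom x}(x(u)\to\val{\varphi(u)})$, and dually for $\exists$.
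This gives extensionality, and with Lemma~\ref{lem:induction} it gives set induction.

Separation is witnessed by the name $u\mapsto x(u)\land\val{\varphi(u)}$ on $\dom x$.
For each of the next four axioms it then suffices to find a superset.
We take the name with constant value $\top$ on the following domain.
\begin{itemize}
\item Pairing: $\{x,y\}$.
\item Union: $\bigcup_{u\in\dom x}\dom u$.
\item Power set: all functions $\dom x\to\Sigma$.
Indeed, $\val{z\subseteq x}\ent\val{z=z'}$, where $z'(u)=\val{u\in z}$ for $u\in\dom x$.
\item Collection: a set of names $y$ on which, for each $u\in\dom x$, all possible values $\val{\varphi(u,y)}$ are attained.
It exists because $\Sigma$ is a set.
\end{itemize}

For infinity, let $\hat n$ be the name $\hat k\mapsto N(k)$ for $k<n$,
and let $\hat\omega$ be the name $\hat n\mapsto N(n)$ for $n\in\N$.
We have $\val{\hat k=\hat n}=\bot$ for $k<n$, by induction on $n$.
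Indeed, the induction hypothesis gives $\val{\hat k\in\hat k}=\bot$, and $N(k)\to\bot$ equals $\bot$.
By comparing numbers, $N(n)\ent\val{\widehat{n+1}=\hat n\cup\{\hat n\}}$.
Induction over $\hat\omega$ holds on $Y$-components by ordinary induction,
and it is realized at $m$ by primitive recursion using $\cdot_m$.
Thus $\hat\omega$ is the least inductive set.

For a primitive recursive $f$, the name that gives weight $N(n)$ to the canonical pair of $\hat n$ and $\widehat{f(n)}$
is a function and satisfies the defining equations of $f$.
This gives the clause for relations.
Finally, $X\colon\N\to\Sigma$ yields the name $\hat X\colon\hat n\mapsto N(n)\land X(n)$, and
$\val{\hat n\in\hat X}$ is equivalent to $N(n)\land X(n)$.
Conversely, $\val{x\subseteq\hat\omega}\ent\val{x=\hat X}$ for $X(n)=\val{\hat n\in x}$.
\end{proof}

\subsection{Dependent choice}

\begin{theorem}[Soundness for $\RDC$]\label{thm:RDC}
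Every instance of $\RDC$ is valid over $\Fr$.
\end{theorem}
\begin{proof}
Let $h$ be the value of the premise, and let $U=h_Y$.
Since $Y$ is countable and has a clopen base, every open cover of an open set has a disjoint open refinement.

Let $\langle e,a_0\rangle\in h_\ell$.
Put $\langle a_{n+1},b_n\rangle=e\cdot_\ell a_n$, and choose names $x_{n+1}$ successively so that
\[a_{n+1}\in\val{\varphi(x_{n+1})}_\ell,\qquad b_n\in\val{\psi(x_n,x_{n+1})}_\ell .\]

We next choose locally constant functions $g_n$ from $U$ to names such that $g_0$ is constantly $x_0$ and, for all $y\in U$,
\[y\in\val{\varphi(g_{n+1}(y))\land\psi(g_n(y),g_{n+1}(y))}_Y .\]
Given $g_n$, the premise provides an open cover of each fiber of $g_n$, and a disjoint refinement defines $g_{n+1}$.
If $\ell=0$, we also arrange that $g_n$ is constantly $x_n$ on a set $P_n\in\F$.
For this, put $P_0=U$ and $P_{n+1}=P_n\cap\val{\varphi(x_{n+1})\land\psi(x_n,x_{n+1})}_Y$.
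This set is in $\F$ and hence clopen, so we may define $g_{n+1}$ separately on it and on its complement in $U$.

Define a truth value $w(n,x)$ by
\[
w(n,x)_Y=g_n^{-1}(x),\qquad
w(n,x)_m=\begin{cases}\{n\}&\text{if $x=x_n$ and $m\geq\ell$},\\\emptyset&\text{otherwise.}\end{cases}
\]
Let $f$ be the name that gives weight $w(n,x)$ to the canonical pair of $\hat n$ and $x$, whenever $w(n,x)\neq\bot$.
For distinct names $x,x'$ we have $w(n,x)\land w(n,x')=\bot$, so $f$ is single-valued.
On $U$, totality of $f$ and the required equation and relation hold by the choice of the $g_n$.
At each $m\geq\ell$, the only entry for $n$ with a realizer is $x_n$,
and $b_n$ realizes $\psi(x_n,x_{n+1})$.
Thus a realizer of the conclusion at $\ell$ is computed from $\langle e,a_0\rangle$ by a functional depending only on $\ell$.

The same construction with all $w(n,x)_m$ empty shows that $U$ is included in the $Y$-component of the conclusion.
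Hence $h$ entails the conclusion.
\end{proof}

\section{Bars in the model}\label{sec:bars}

We fix an oracle frame $\Fr$, and we identify a formula with its truth value.
By coding, subsets of $2^*$ and of $2^*\times\N$ are interpreted by $\Sigma$-valued functions on these sets.

\subsection{Decidable sets}

\begin{definition}
Let $I$ be $\N$, $2^*$ or $2^*\times\N$.
A \emph{point on $I$} is a triple $\xi=(\alpha,U,a)$,
where $\alpha\in2^I$, $U\subseteq Y$ is open, and $a\colon U\to2^I$ is continuous.
We regard elements of $2^I$ as subsets of $I$.
The point \emph{converges} if $\{y\in U\mid a(y)(i)=\alpha(i)\}\in\F$ for every $i\in I$.
We put
\[X_\xi(i)=\pl(i\in\alpha,\ \{y\in U\mid i\in a(y)\}).\]
The \emph{extent} $E(\xi)$ has $Y$-component $U$.
Its only possible realizer is $\alpha$.
This is a realizer at $1$ if $\alpha\in\A_1$, and at $0$ if $\alpha\in\A_0$ and $\xi$ converges.
\end{definition}

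\begin{lemma}\label{lem:points}
We have $E(\xi)\ent\Dec(X_\xi)$.
Conversely, each $X\colon I\to\Sigma$ has a point $\xi$ such that, uniformly in $X$,
\[\Dec(X)\ent E(\xi)\land\forall i\,(X(i)\leftrightarrow X_\xi(i)).\]
\end{lemma}
\begin{proof}
For the first claim, continuity of $a$ gives the inclusion of $Y$-components.
At a world, we select the disjunct according to $\alpha(i)$.
At $0$, convergence ensures that the $Y$-component of that disjunct is in $\F$.

For the second claim, put
\[U=\Dec(X)_Y,\qquad a(y)=\{i\mid y\in X(i)_Y\},\qquad\alpha=\{i\mid X(i)_1\neq\emptyset\}.\]
Each $X(i)_Y\cap U$ is clopen in $U$, so $a$ is continuous.
Let $d$ realize $\Dec(X)$ at $\ell$.
Note that $\lnot X(i)$ has a realizer only if $X(i)_1=\emptyset$.
Hence the tag of $d\cdot_\ell i$ determines $\alpha(i)$, and $d$ computes $\alpha$.
If $\ell=0$, the $Y$-component of the selected disjunct is in $\F$, so $\xi$ converges.
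On $U$, the values $X(i)$ and $X_\xi(i)$ have the same $Y$-component.
At $m\geq\ell$, both have a realizer exactly when $i\in\alpha$.
In that case $d\cdot_mi$ supplies one for $X(i)$, and the zero function is one for $X_\xi(i)$.
\end{proof}

Thus a quantifier over decidable sets, or over $2^\N$, can be replaced by a quantifier over points relativized to $E$.
In particular, for $B\colon2^*\to\Sigma$, the value $\IsBar(B)$ is equivalent to
\begin{equation}\label{eq:bar}
\bigwedge_{\xi=(\alpha,U,a)}\Bigl(E(\xi)\to
\bigvee_s\bigl(N(s)\land\pl(s\sqsubseteq\alpha,\{y\in U\mid s\sqsubseteq a(y)\})\land B(s)\bigr)\Bigr).
\end{equation}
Moreover, the set of class $\cc$ defined from $X_\xi$ is equivalent to
\begin{equation}\label{eq:c}
B(s)=\pl\bigl(\forall u\,(su\in\alpha),\ \Int\{y\in U\mid\forall u\,(su\in a(y))\}\bigr),
\end{equation}
and the set of class $\Pi$ defined from $X_\xi$ is equivalent to
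\begin{equation}\label{eq:pi}
B(s)=\pl\bigl(\forall i\,((s,i)\in\alpha),\ \Int\{y\in U\mid\forall i\,((s,i)\in a(y))\}\bigr).
\end{equation}
Indeed, in each case the two values have the same $Y$-component and are realized at the same worlds,
by fixed computable realizers.

\subsection{Realizers of bars}
For $B\colon2^*\to\Sigma$, put
\[L_n(B)=\bigcap_{t\in2^n}B(t)_Y,\qquad L(B)=\bigcup_nL_n(B).\]
An \emph{$m$-search for $B$} is an $f\in\A_m$ such that, for every $\alpha\in\A_m\cap2^\N$,
we have $f\cdot\alpha=\langle s,r\rangle$ with $s\sqsubseteq\alpha$ and $r\in B(s)_m$.

\begin{lemma}\label{lem:bar}
Uniformly in $B$, the following hold.
\begin{enumerate}
\item $\Mon(B)_Y\cap\IsBar(B)_Y\subseteq L(B)\subseteq\IsBar(B)_Y$, and $L(B)\subseteq\Lg^\Lc_k(B)_Y$.
\item From a realizer of $\IsBar(B)$ at $\ell$, one can compute an $m$-search for each $m\geq\ell$.
\item If $L(B)\in\F$, and $\A_0$ contains a $0$-search and a $1$-search, then $\IsBar(B)$ is valid.
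\item Realizers of $\Lg^\Lc_k(B)$ at $\ell$ can be computably converted to and from pairs
$\langle F,(r_t)_{t\in F}\rangle$ with $(k,F)\in\Lc$ and $r_t\in B(t)_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use \eqref{eq:bar}.
For $\alpha\in2^\N$, let $\xi_\alpha$ be the point with $U=Y$ and $a$ constantly $\alpha$.
It converges.

For (1), let $y\in\Mon(B)_Y\cap\IsBar(B)_Y$.
The set $\{s\mid y\in B(s)_Y\}$ is closed under extension.
By considering $\xi_\alpha$, it contains an initial segment of every $\alpha\in2^\N$.
By K\"onig's lemma, $y\in L(B)$.
The other two inclusions follow by taking strings of length $n$ on $L_n(B)$.
This is the argument of Fourman and Hyland \cite{FourmanHyland79} for topological models.

For (2), apply the realizer at $m$ to the realizer $\alpha$ of $E(\xi_\alpha)$.

For (3), use (S) to combine the two searches into one program.
If $\alpha$ realizes $E(\xi)$ at $0$ and $s\sqsubseteq\alpha$, then $\{y\in U\mid s\sqsubseteq a(y)\}\in\F$ by convergence.
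So the middle conjunct in \eqref{eq:bar} is realized by the zero function.
The condition on the $Y$-component follows from (1).

For (4), a realizer at $\ell$ yields $F$, and applying it at $\ell$ yields the $r_t$.
Conversely, the list $(r_t)$ works at every $m\geq\ell$.
If $\ell=0$, then $\bigcap_{t\in F}B(t)_Y\in\F$, because $F$ is finite.
\end{proof}

\begin{lemma}\label{lem:tree}
From an $m$-search $f$ for $B$, one can compute a tree $T_f$ with no path in $\A_m$.
Given also a realizer of $\Mon(B)$ at $m$, one can compute an element of $B(t)_m$ for each $t\notin T_f$.
\end{lemma}
\begin{proof}
Let $t\notin T_f$ if the computation of the first component of $f\cdot\alpha$,
with $t$ as an initial segment of the oracle $\alpha$,
halts within $|t|$ steps, reads only $t$, and returns some $s\sqsubseteq t$.
Then $T_f$ is a tree, and every $\alpha\in\A_m\cap2^\N$ leaves it.
Let $t\notin T_f$.
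The sequence $t00\cdots$ is in $\A_m$, so $f\cdot(t00\cdots)=\langle s,r\rangle$ with $r\in B(s)_m$.
Here $s\sqsubseteq t$, by the choice of $t$.
The realizer of $\Mon(B)$ turns $r$ into an element of $B(t)_m$.
\end{proof}

\subsection{Validity of fan theorems}
The first proposition uses, at each world, the search for that world.
It adapts Kleene's realizer of the fan theorem \cite{KleeneVesley65}.

\begin{proposition}\label{prop:size}
If $\A_0$ and $\A_1$ satisfy $\Lc$, then $\FAN^\Lc_\full$ is valid over $\Fr$.
\end{proposition}
\begin{proof}
We show $\Mon(B)\land\IsBar(B)\land N(k)\ent\Lg^\Lc_k(B)$.
The inclusion of $Y$-components is Lemma~\ref{lem:bar}\,(1).
Given a realizer at $m$, compute an $m$-search $f$.
The tree $T_f$ is in $\A_m$ and has no path in $\A_m$.
Hence an exhaustive search finds an $F$ disjoint from $T_f$ with $(k,F)\in\Lc$.
By Lemma~\ref{lem:tree} and Lemma~\ref{lem:bar}\,(4), we obtain the required realizer.
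\end{proof}

The second proposition uses, at the root, the search for world $1$.

\begin{proposition}\label{prop:class}
Suppose that $\A_1=\N^\N$.
\begin{enumerate}
\item $\FAN_\cD$ is valid over $\Fr$.
\item If $\F$ consists of the open sets that include a fixed $Z\subseteq Y$, then $\FAN_\cc$ is valid over $\Fr$.
\item If $Y=\emptyset$, then $\FAN_\Pi$ is valid over $\Fr$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:points}, we may assume that $B$ is given by a point $\xi=(\alpha,U,a)$,
as $X_\xi$, as \eqref{eq:c}, or as \eqref{eq:pi}, respectively.
In each case $B(s)$ has the form $\pl(\theta_s,V_s)$.
We show
\[E(\xi)\land\Mon(B)\land\IsBar(B)\ent\Lg^{\mathcal U}_k(B).\]
The inclusion of $Y$-components is Lemma~\ref{lem:bar}\,(1).

Given a realizer at $\ell$, compute a $1$-search $f$.
Since $\A_1=\N^\N$, the tree $T_f$ is finite, and we can compute an $n$ with $T_f\cap2^n=\emptyset$.
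By Lemma~\ref{lem:tree}, $\theta_t$ is true for all $t\in2^n$.
We return $F=2^n$, with the zero function as each $r_t$.
This is correct if $\ell=1$.
If $\ell=0$, it is correct provided that $L_n(B)\in\F$.
It remains to check this condition when the left side is valid.
In particular, $\xi$ converges and $L(B)\in\F$.

In case (3), there is nothing to check.
In case (1), we have $2^n\subseteq\alpha$, so $V_t\in\F$ for each $t\in2^n$ by convergence.

In case (2), $\alpha$ contains every string of length at least $n$.
Let $z\in Z$.
Since $z$ belongs to every member of $\F$, convergence gives $z\in U$ and $a(z)=\alpha$.
Also $z\in L_{n'}(B)$ for some $n'$.
The set
\[V=\{y\in L_{n'}(B)\mid a(y)\text{ and }\alpha\text{ agree on all strings of length}<n'\}\]
is an open neighborhood of $z$.
For $y\in V$, the set $a(y)$ contains all strings of length at least $n'$, by \eqref{eq:c}.
It also contains those of length at least $n$ and less than $n'$, because $\alpha$ does.
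Hence $V\subseteq L_n(B)$.
Thus the open set $L_n(B)$ includes $Z$, and so it is in $\F$.
\end{proof}

\section{Separation results}\label{sec:separation}

\subsection{The transfer theorem}

\begin{theorem}\label{thm:transfer}
Let $\Lc$ and $\Lc'$ be size conditions, and suppose that some Turing ideal satisfies $\Lc$ but not $\Lc'$.
Then, for each $\Gamma\in\{0,\cD,\cc,\Pi\}$,
\[\IZF+\RDC+\FAN_\Gamma+\FAN^\Lc_\full\ \nvdash\ \FAN^{\Lc'}_{\Gamma^+}.\]
\end{theorem}

The positive half of the proof is contained in Section~\ref{sec:bars}.
For the negative half, we need one more lemma.

\begin{lemma}\label{lem:block}
Let $K\in\A_0$ be a tree with no path in $\A_0$.
Suppose that every $F$ with $(k,F)\in\Lc'$ meets $K^\infty$.
Let $B\colon2^*\to\Sigma$ satisfy the following conditions:
\begin{enumerate}
\item[(a)] if $s\sqsubseteq t$, then each component of $B(s)$ is included in that of $B(t)$;
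\item[(b)] $B(s)_0=\A_0$ for $s\notin K$, and $B(s)_0=\emptyset$ for $s\in K^\infty$;
\item[(c)] $L(B)=Y$;
\item[(d)] either $\A_1=\A_0$, or $B(s)_1=\A_1$ for all $s$.
\end{enumerate}
Then $\Mon(B)$ and $\IsBar(B)$ are valid, while $\Lg^{\Lc'}_k(B)$ is not.
\end{lemma}
\begin{proof}
By (a), $\Mon(B)$ is realized by returning the given realizer of $B(s)$.
Consider the program that maps $\alpha$ to $\langle s,0\rangle$,
where $s$ is the shortest initial segment of $\alpha$ outside $K$.
By (b), it is a $0$-search, and it is computable from $K$.
If $\A_1=\A_0$, it is also a $1$-search.
Otherwise, by (d), the program that always returns the empty string and $0$ is a $1$-search.
By (c) and Lemma~\ref{lem:bar}\,(3), $\IsBar(B)$ is valid.

A realizer of $\Lg^{\Lc'}_k(B)$ at $0$ would give an $F$ with $(k,F)\in\Lc'$ and $B(t)_0\neq\emptyset$ for all $t\in F$.
Since $F$ meets $K^\infty$, this contradicts (b).
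\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $\A$ satisfy $\Lc$ but not $\Lc'$.
Apply Lemma~\ref{lem:ideals}\,(1) to $\Lc'$ to obtain $K$ and $k$.
Let $\N_\infty=\N\cup\{\infty\}$ be the one-point compactification of the discrete space $\N$.
We define a frame $\Fr_\Gamma$ with $\A_0=\A$ as follows:
\[
\begin{array}{c|c|c|l}
\Gamma&\A_1&Y&\F\\\hline
0&\A&\emptyset&\{\emptyset\}\\
\cD&\N^\N&\N&\text{the cofinite sets}\\
\cc&\N^\N&\N\times\N_\infty&\text{the open sets including }\N\times\{\infty\}\\
\Pi&\N^\N&\emptyset&\{\emptyset\}
\end{array}
\]
In each case the complement of a member of $\F$ consists of isolated points, so the members of $\F$ are clopen.
By Theorems~\ref{thm:IZF} and~\ref{thm:RDC}, Lemma~\ref{lem:ideals}\,(2),
and Propositions~\ref{prop:size} and~\ref{prop:class},
the theory $\IZF+\RDC+\FAN_\Gamma+\FAN^\Lc_\full$ is valid over $\Fr_\Gamma$.
It therefore suffices to find a $B$ that satisfies (a)--(d) of Lemma~\ref{lem:block}
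and is validly of class $\Gamma^+$.
For the last requirement, in the first three cases we give a point with valid extent that defines $B$.

\medskip\noindent\fbox{$\Gamma=0$}:
Take the point $\xi=(2^*\setminus K,\emptyset,\emptyset)$ on $2^*$, and let $B=X_\xi$.
The extent is valid because $K\in\A$.
We have $B(s)=\pl(s\notin K,\emptyset)$, so (a)--(d) are immediate.

\medskip\noindent\fbox{$\Gamma=\cD$}:
Take the point $\xi=(2^*,Y,a)$ on $2^*$, where
\[a(y)=2^*\setminus(K\cap2^y).\]
It converges, since $s\in a(y)$ whenever $y\neq|s|$.
By \eqref{eq:c}, it defines the set $B(s)=\pl(\text{true},V_s)$ of class $\cc$, where
\[V_s=\{y\mid s\text{ has no extension in }K\cap2^y\}.\]
Conditions (a) and (d) are clear.
If $s\notin K$, then $V_s=Y$.
If $s\in K^\infty$, then $V_s$ contains no $y\geq|s|$, so $V_s\notin\F$.
This gives (b).
Finally, $y\in L_{y+1}(B)$, which gives (c).

\medskip\noindent\fbox{$\Gamma=\cc$}:
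Take the point $\xi=(2^*\times\N,Y,a)$ on $2^*\times\N$, where
\[(s,i)\notin a(n,t)\iff s\in K,\ |s|\leq n\text{ and }t=i .\]
For fixed $(s,i)$, the set of $(n,t)$ satisfying the right side is clopen and is disjoint from $\N\times\{\infty\}$.
Hence $a$ is continuous and $\xi$ converges.
By \eqref{eq:pi}, it defines a set $B(s)=\pl(\text{true},V_s)$ of class $\Pi$.
If $s\notin K$, then $V_s=Y$.
If $s\in K$, then
\[V_s=\Int\{(n,t)\mid n<|s|\text{ or }t=\infty\}=\{(n,t)\mid n<|s|\},\]
and this set is not in $\F$.
This gives (a), (b) and (d).
Finally, $(n,t)\in L_{n+1}(B)$, which gives (c).

\medskip\noindent\fbox{$\Gamma=\Pi$}:
Put $B(s)=\top$ for $s\notin K$, and $B(s)=(\emptyset,\N^\N,\emptyset)$ for $s\in K$.
Conditions (a)--(d) are immediate, and there is no requirement on the class.
\end{proof}

\begin{remark}
In the last three frames, world $1$ believes that the whole tree is in $B$.
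The frames differ in the reason why the root does not believe this.
In $\Fr_\cD$, a counterexample appears arbitrarily late and arbitrarily high in the tree.
In $\Fr_\cc$, it appears arbitrarily late at each fixed height.
In $\Fr_\Pi$, no counterexample ever appears, but the realizers exist only at world $1$.
The filter of $\Fr_\cc$ comes from the neighborhood filter of the apex of the sequential fan,
a standard example in general topology.
\end{remark}

\subsection{The conjecture of Lubarsky and Rathjen}

\begin{theorem}\label{thm:main}
For each $\Gamma\in\{0,\cD,\cc,\Pi\}$, the following hold:
\begin{enumerate}
\item $\IZF+\RDC+\FAN_\Gamma+\WFAN_\full\nvdash\FAN_{\Gamma^+}$.
\item $\IZF+\RDC+\FAN_\Gamma\nvdash\FAN^{\mathcal H}_{\Gamma^+}$.
In particular, this theory does not prove $\WFAN_{\Gamma^+}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), apply Theorem~\ref{thm:transfer} with $\Lc=\mathcal W$ and $\Lc'=\mathcal U$,
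using Lemma~\ref{lem:ideals}\,(4).
For (2), let $\Lc$ be the size condition consisting of all pairs, which every ideal satisfies.
Apply Theorem~\ref{thm:transfer} with $\Lc'=\mathcal H$, using Lemma~\ref{lem:ideals}\,(3).
\end{proof}

\begin{corollary}\label{cor:all}
Let $S$ be a set of principles in $(*)$, and let $P$ be a principle in $(*)$.
Then $\IZF+\RDC+S\vdash P$ if and only if $P$ is in $S$ or is reached from a member of $S$ along the arrows.
Consequently, the subsets of $(*)$ axiomatize exactly fifteen theories over $\IZF+\RDC$,
namely $\FAN_\Gamma+\WFAN_\Delta$ for $0\leq\Gamma\leq\Delta\leq\full$.
\end{corollary}
\begin{proof}
Suppose that $P$ is not in $S$ and is not reached from a member of $S$.
If $P=\FAN_{\Gamma^+}$, then all of $S$ follows from $\FAN_\Gamma+\WFAN_\full$,
and Theorem~\ref{thm:main}\,(1) applies.
If $P=\WFAN_{\Gamma^+}$, then all of $S$ follows from $\FAN_\Gamma$,
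and Theorem~\ref{thm:main}\,(2) applies.
The converse is clear.
\end{proof}

\begin{remark}
We compare Theorem~\ref{thm:main} with earlier work.
The case $\Gamma=0$ of (2) is the familiar recursive counterexample, and we include it only for uniformity.
That $\FAN_\Gamma$ does not imply $\FAN_{\Gamma^+}$ over $\IZF$, for $\Gamma\in\{\cD,\cc,\Pi\}$,
is the theorem of Lubarsky and Diener \cite{LubarskyDiener14}.
Theorem~\ref{thm:main} strengthens each of these separations in two ways:
(1) adds the weak fan theorem for \emph{all} bars to the hypothesis,
and (2) weakens the conclusion to half of a level.
Also, the use of a Turing ideal to separate the decidable versions is due to \cite{YuSimpson90} classically,
and appears in realizability in \cite{LubarskyRathjen13}.
Theorem~\ref{thm:transfer} shows that every such separation of size conditions persists for non-decidable bars,
even in the presence of the fan theorem for all lower classes.
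\end{remark}

\section{Conclusion}\label{sec:conclusion}

Corollary~\ref{cor:all} completes the diagram $(*)$ over $\IZF+\RDC$.
Our models make the unwanted principle fail at the root, but we do not claim that they validate its negation.
Indeed, when $\A_1=\N^\N$, the proof of Proposition~\ref{prop:size} realizes $\FAN_\full$ at world $1$.
It is natural to ask whether the theories in Theorem~\ref{thm:main} remain consistent
when that negation is added, and frames with infinitely many worlds are a candidate for this.
We have also not tried to preserve Markov's principle, or continuity principles for $\N^\N$, in all four frames.
These questions remain for further work.

\end{document}
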